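\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mr}{M^{\mathrm{rev}}}
\newcommand{\Cox}{\hfill$\Box$}

\begin{document}

\title{A short proof of the symmetric entropy bound for
non-reconstruction on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criterion
$\QQ(d)c(M)<1$ of Formentin and K\"ulske for extremality and
non-reconstruction of a Markov chain on a Galton-Watson tree.
Here $\QQ(d)$ is the mean offspring number, and $c(M)$ is the factor
by which the reversal of the transition matrix $M$ contracts the
symmetrized relative entropy.

One differentiation on the probability simplex shows that the ordinary
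relative entropy contracts by the same factor. After this, subadditivity
of Shannon's entropy is all that is needed on the tree, and the recursion
formula behind the earlier proofs can be dropped. A supplement extends
the criterion to the case $\QQ(d)c(M)=1$.
\end{abstract}

\smallskip
\noindent{\bf AMS subject classification:} 60K35, 82B20, 94A17

\smallskip
\noindent{\em Keywords:} Reconstruction on trees, extremal Gibbs measure,
Galton-Watson tree, symmetrized entropy, mutual information.

\section{Introduction}\label{s1}

A spin is placed at the root of a tree and passed along every edge through
a noisy channel. The reconstruction problem asks whether distant generations
still carry information about it. In statistical mechanics the same question
concerns the extremality of the free Gibbs measure. For the symmetric Ising
channel the threshold was found in \cite{BRZ,Io,EKPS}, and bounds for
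asymmetric and Potts channels followed in \cite{MP}.
Formentin and K\"ulske \cite{FK} obtained a criterion for general finite
channels, in terms of the contraction of a symmetrized entropy $L$.

Their proof follows the expectation of $L$ through the tree by an exact
identity, the Main Recursion Formula. They derive it from the Bayes recursion
and from relative entropies between boundary measures. The shortest version
we know is that of Gu and Polyanskiy \cite[Section 3]{GP2}. It quotes this
identity, as the additivity of symmetrized information, and treats the last
generation separately, since $L$ is infinite at point masses. Both proofs
estimate the root spin only, so extremality needs a further argument.

In \cite{GP1}, building on \cite{EKPS}, Gu and Polyanskiy proved a parallel
criterion for the ordinary relative entropy, for which no special identity
is needed. They compared its constant numerically with that of \cite{FK} for
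some binary and Potts channels.

Our point is that $L$ need not be put on the tree at all. Relative entropy is
an integral of $L$ along a segment, and a transition matrix maps segments to
segments. Hence a contraction of $L$ is automatically a contraction of
relative entropy (Lemma \ref{lem}). What remains is an induction with a
bounded quantity, which also yields extremality directly from its definition.
The Main Recursion Formula, the special first step and the theorem relating
non-reconstruction to extremality all become unnecessary.

We have not found Lemma \ref{lem} in the literature, but the other ingredients
are known. The induction \eqref{step} is that of \cite{EKPS,GP1}.
Formula \eqref{int} is the integrated entropy production identity (see e.g.\
\cite{BT}) for the dynamics that resamples a spin from equilibrium, and it is
also an instance of the relations between $f$-divergences of Nishiyama and
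Sason \cite[Theorem 4]{NS}. Both are proved below.

We state the theorem in Section \ref{s2} and prove it in Section \ref{s3}.

\section{Model and result}\label{s2}

Let $T$ be a locally finite tree with root $0$ in which every vertex has
a child. The notation $v\to w$ means that $w$ is a child of $v$, and $|v|$
is the generation of $v$. Put $T^N=\{v:|v|\le N\}$, and let $Z_N$ be the
size of generation $N$.

Fix a stochastic matrix $M$ on $\{1,\dots,q\}$, $q\ge2$, with positive entries
and invariant distribution $\alpha$. Reversibility is not assumed.
The {\em tree-indexed Markov chain} is the measure $\PP$ on
$\{1,\dots,q\}^T$ with marginals
\[
\PP_{T^N}(\sigma_{T^N})=\alpha(\sigma(0))
\prod_{v\to w,\ |w|\le N}M(\sigma(v),\sigma(w)).
\]
Its expectation is written $\EE$. Each spin has law $\alpha$, and the law of a
parent's spin given that of a child is described by
$\Mr(i,j)=\alpha(j)M(j,i)/\alpha(i)$. Note that $\alpha\Mr=\alpha$.

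A {\em Gibbs measure} is a probability measure $\mu$ such that
\begin{equation}\label{gibbs}
\mu(\sigma_V\,|\,\sigma_{V^c})=\PP(\sigma_V\,|\,\sigma_{\partial V})
\qquad\mu\text{-a.s.}
\end{equation}
for every finite $V\subset T$ with outer boundary $\partial V$.
We call $\PP$ {\em extremal} if $\PP=\lambda\mu+(1-\lambda)\mu'$, with Gibbs
measures $\mu,\mu'$ and $0<\lambda<1$, forces $\mu=\PP$.
Let $\xi^N$ be the configuration in generation $N$, and $\pi^N$ the
conditional law of $\sigma(0)$ given $\xi^N$. There is
{\em no reconstruction} if $\pi^N\to\alpha$ in $\PP$-probability.

For probability vectors on a finite set let
$S(p|r)=\sum_ip(i)\log\frac{p(i)}{r(i)}$ be the relative entropy.
On the simplex $P$ of probability vectors of length $q$ define the
{\em symmetrized entropy}
\[
L(p)=S(p|\alpha)+S(\alpha|p)
=\sum_{i=1}^q\bigl(p(i)-\alpha(i)\bigr)\log\frac{p(i)}{\alpha(i)}
\]
and the constant
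\[
c(M)=\sup_{p\in P,\ p\ne\alpha}\frac{L(p\Mr)}{L(p)},
\]
where the ratio is $0$ if $L(p)=\infty$.
Finally, let $\QQ$ be the law of a Galton-Watson tree with offspring numbers
in $\{1,2,\dots\}$ of mean $\QQ(d)$. We also write $\QQ$ for the
corresponding expectation.

\begin{thm}[Formentin and K\"ulske \cite{FK}]\label{main}
Suppose that $\QQ(d)c(M)<1$. Then, for $\QQ$-almost every tree, $\PP$ is
extremal and there is no reconstruction.
\end{thm}

{\bf Remark 1.} The two conclusions are known to be equivalent. We do not
use this, since both follow from one estimate.

{\bf Remark 2. (On the two constants.)} The criterion of \cite{GP1} has
$\eta(M)=\sup_{p\neq\alpha}S(p\Mr|\alpha)/S(p|\alpha)$ in place of $c(M)$.
Lemma \ref{lem} says that $\eta(M)\le c(M)$ for every $M$. Thus that criterion
is always at least as good as the symmetric one.

{\bf Remark 3. (On equality.)} The theorem remains true if $\QQ(d)c(M)=1$.
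We show this in a supplement after the proof.

\medskip
{\bf Example (Ising model.)} For $q=2$ and
$M(1,1)=M(2,2)=e^{2\beta}/(e^{2\beta}+1)$ one has $c(M)=\tanh^2\beta$,
see \cite{FK}. On the $d$-ary tree, Theorem \ref{main} and Remark 3 give
the whole extremality regime $d\tanh^2\beta\le1$ of \cite{BRZ,Io}.

\section{Proof}\label{s3}

Write $c=c(M)$. For random variables with finitely many values, let $H$ be
Shannon's entropy and
\[
I(X;Y)=H(Y)-H(Y|X)=\EE\,S\bigl(\text{law of $X$ given $Y$}\,\big|\,
\text{law of $X$}\bigr)
\]
the mutual information. Entropy is subadditive, and additive for independent
variables \cite[Theorem 2.6.6]{CT}. So if $Y_1,\dots,Y_m$ are independent
given $X$, then
\begin{equation}\label{sub}
I(X;Y_1,\dots,Y_m)\le\sum_rH(Y_r)-\sum_rH(Y_r|X)=\sum_rI(X;Y_r).
\end{equation}

The theorem will be read off from the following bound.

\begin{prop}\label{prop}
On every tree, and for all $0\le k<N$,
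\[
I(\sigma_{T^k};\xi^N)\le c^{N-k}Z_N\log q .
\]
\end{prop}

The symmetrized entropy enters only through the next lemma.

\begin{lem}\label{lem}
For all $p\in P$ we have $S(p\Mr|\alpha)\le c\,S(p|\alpha)$.
\end{lem}

{\bf Proof of Lemma \ref{lem}.}
Put $p_t=\alpha+t(p-\alpha)$. The entries of $p-\alpha$ sum to zero, so
for $0<t<1$
\[
\frac{d}{dt}S(p_t|\alpha)
=\sum_i\bigl(p(i)-\alpha(i)\bigr)\log\frac{p_t(i)}{\alpha(i)}
=\frac{L(p_t)}{t}.
\]
We integrate this for $p$ and for $p\Mr$. Since $(p\Mr)_t=p_t\Mr$, we get
\begin{equation}\label{int}
S(p|\alpha)=\int_0^1L(p_t)\,\frac{dt}{t},\qquad
S(p\Mr|\alpha)=\int_0^1L(p_t\Mr)\,\frac{dt}{t}.
\end{equation}
By definition of $c$, the second integrand is at most $c$ times the first.
\Cox

\bigskip
{\bf Proof of Proposition \ref{prop}.}
For $|v|\le N$ let $\xi_v$ be the part of $\xi^N$ in the subtree rooted at
$v$, and let $\pi_v$ be the law of $\sigma(v)$ given $\xi_v$.
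Suppose $|v|<N$. By the Markov property, the $\xi_w$ with $v\to w$ are
independent given $\sigma(v)$, and the law of $\sigma(v)$ given a single
$\xi_w$ is $\pi_w\Mr$. Hence \eqref{sub} and the lemma give
\begin{equation}\label{step}
I(\sigma(v);\xi_v)\le\sum_{w:v\to w}\EE\,S(\pi_w\Mr|\alpha)
\le c\sum_{w:v\to w}I(\sigma(w);\xi_w).
\end{equation}
Given $\sigma_{T^k}$, the $\xi_v$ with $|v|=k$ are independent, and the law of
$\xi_v$ depends on $\sigma(v)$ only. Using \eqref{sub} once more, and then
\eqref{step} for $N-k$ generations, we obtain
\begin{equation}\label{level}
I(\sigma_{T^k};\xi^N)\le\sum_{|v|=k}I(\sigma(v);\xi_v)
\le c^{N-k}\sum_{|v|=N}I(\sigma(v);\xi_v).
\end{equation}
Each of the last $Z_N$ terms equals $H(\sigma(v))\le\log q$.
\Cox

\bigskip
{\bf Proof of Theorem \ref{main}.}
The series $\sum_Nc^NZ_N$ has mean $\sum_N(c\,\QQ(d))^N<\infty$, so its
terms tend to zero almost surely. By the proposition, almost every tree
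satisfies
\begin{equation}\label{zero}
\lim_{N\to\infty}I(\sigma_{T^k};\xi^N)=0\qquad\text{for all }k\ge0.
\end{equation}
For $k=0$ this reads $\EE\,S(\pi^N|\alpha)\to0$. As $S(\cdot|\alpha)$ is
continuous on the compact set $P$ and positive except at $\alpha$, there is no
reconstruction.

Now let $\PP=\lambda\mu+(1-\lambda)\mu'$ as in the definition of extremality,
so that $\mu\le\PP/\lambda$. For $N>k$, equation \eqref{gibbs} with
$V=T^{N-1}$ shows that the marginal $\mu_{T^k}$ is the $\mu$-average of
$\PP_{T^k}(\,\cdot\,|\xi^N)$. Since relative entropy is convex and
non-negative,
\[
S(\mu_{T^k}|\PP_{T^k})
\le\int S\bigl(\PP_{T^k}(\,\cdot\,|\xi^N)\,\big|\,\PP_{T^k}\bigr)\,d\mu
\le\frac1\lambda\,I(\sigma_{T^k};\xi^N).
\]
By \eqref{zero} we get $\mu_{T^k}=\PP_{T^k}$ for all $k$, that is, $\mu=\PP$.
\Cox

\bigskip
{\bf Supplement: proof of Remark 3.}
This part is not needed for Theorem \ref{main}. Let $\QQ(d)c=1$. As in the
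critical cases treated in \cite{GP2}, the idea is that the contraction is
strict. We claim that the continuous function
\[
G(p)=c\,S(p|\alpha)-S(p\Mr|\alpha)\ge0
\]
vanishes only at $\alpha$. If $G(p)=0$, then \eqref{int} gives
$cL(p_t)=L(p_t\Mr)$ for $0<t<1$. With $u(i)=p(i)/\alpha(i)-1$ we have
$L(p_t)=\sum_i\alpha(i)\,tu(i)\log(1+tu(i))$, and $L(p_t\Mr)$ is the same
expression with $Mu$ in place of $u$. Comparing Taylor coefficients,
\[
c\sum_i\alpha(i)\,u(i)^n=\sum_i\alpha(i)\,(Mu)(i)^n\qquad(n\ge2).
\]
Taking $n$-th roots along even $n\to\infty$ yields $\max|u|=\max|Mu|$.
Because $M$ has positive entries, $u$ must be constant, and so $p=\alpha$.

Put $x_N=\QQ\,\EE\,S(\pi^N|\alpha)\in[0,\log q]$. Average the first
inequality of \eqref{step}, at the root, over the tree. The branching property
gives
\[
x_{N+1}\le\QQ(d)\,\QQ\,\EE\,S(\pi^N\Mr|\alpha)
=x_N-\QQ(d)\,\QQ\,\EE\,G(\pi^N).
\]
Hence $\sum_N\EE\,G(\pi^N)<\infty$ for almost every tree. By the claim
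$\pi^N\to\alpha$ in probability, and $I(\sigma(0);\xi^N)\to0$ by bounded
convergence. Almost surely the same holds in the subtree of every vertex.
The first inequality of \eqref{level} then gives \eqref{zero}, from which
both conclusions were derived.
\Cox

\begin{thebibliography}{99}

\bibitem{BRZ} P. M. Bleher, J. Ruiz, V. A. Zagrebnov,
{\em On the purity of the limiting Gibbs state for the Ising model on the
Bethe lattice}, J. Stat. Phys. \textbf{79}, 473--482 (1995).

\bibitem{BT} S. G. Bobkov, P. Tetali,
{\em Modified logarithmic Sobolev inequalities in discrete settings},
J. Theoret. Probab. \textbf{19}, 289--336 (2006).

\bibitem{CT} T. M. Cover, J. A. Thomas,
{\em Elements of Information Theory}, 2nd ed., Wiley (2006).

\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres, L. J. Schulman,
{\em Broadcasting on trees and the Ising model},
Ann. Appl. Probab. \textbf{10}, 410--433 (2000).

\bibitem{FK} M. Formentin, C. K\"ulske,
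{\em A symmetric entropy bound on the non-reconstruction regime of Markov
chains on Galton-Watson trees},
Electron. Commun. Probab. \textbf{14}, 587--596 (2009); arXiv:0903.2962.

\bibitem{GP1} Y. Gu, Y. Polyanskiy,
{\em Non-linear log-Sobolev inequalities for the Potts semigroup and
applications to reconstruction problems},
Comm. Math. Phys. \textbf{404}, 769--831 (2023); arXiv:2005.05444.

\bibitem{GP2} Y. Gu, Y. Polyanskiy,
{\em Weak recovery threshold for the hypergraph stochastic block model},
Conference on Learning Theory (2023); arXiv:2303.14689.

\bibitem{Io} D. Ioffe,
{\em On the extremality of the disordered state for the Ising model on the
Bethe lattice}, Lett. Math. Phys. \textbf{37}, 137--143 (1996).

\bibitem{MP} E. Mossel, Y. Peres,
{\em Information flow on trees},
Ann. Appl. Probab. \textbf{13}, 817--844 (2003).

\bibitem{NS} T. Nishiyama, I. Sason,
{\em On relations between the relative entropy and $\chi^2$-divergence,
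generalizations and applications},
Entropy \textbf{22}, paper 563 (2020); arXiv:2004.11197.

\end{thebibliography}
\end{document}
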